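\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\LH}{\mathrm{H}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bX}{\mathbf X}
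\newcommand{\bY}{\mathbf Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}
\sloppy
\title{Stiffness and the Canonical Element Conjecture:\\ a Direct Proof of their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simon et Strooker ont montr\'e que, la caract\'eristique r\'esiduelle \'etant fix\'ee, la conjecture de l'\'el\'ement canonique vaut pour tous les anneaux locaux noeth\'eriens si et seulement si ceux de Gorenstein sont rigides. On en donne ici une d\'emonstration directe, la m\^eme en toute caract\'eristique, sans approximations d'Auslander-Buchweitz, sans gros modules de Cohen-Macaulay et sans passer par la conjecture monomiale.

Dans un sens, on tensorise une r\'esolution par un complexe de Koszul, ce qui donne la rigidit\'e de tous les anneaux locaux. Dans l'autre, on rel\`eve \`a un anneau de Gorenstein une r\'esolution tronqu\'ee du corps r\'esiduel. Un morphisme de complexes qui mettrait la conjecture en d\'efaut devient alors un vecteur de base dont l'id\'eal colonne est de grade trop petit.

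MSC: 13D02, 13D22, 13H10, 13D45.

Keywords: stiffness; order ideals; Canonical Element Conjecture; Koszul complexes; Gorenstein rings; varieties of complexes.
\end{abstract}

\section{Introduction}
In this note local rings are commutative and noetherian. Let $(A,\fm,k)$ be one, of dimension $d$. Given a system of parameters $\bx=x_1,\dots,x_d$ and a free resolution $\bG$ of $k$, there are chain maps $\phi$ from the Koszul complex $\bK(\bx,A)$ to $\bG$ which induce the natural map $A/(\bx)\to k$. The Canonical Element Conjecture (CEC) holds for $A$ if $\phi_d\neq0$ for all such $\bx$, $\bG$ and $\phi$.

Hochster formulated this statement and established it for rings containing a field \cite{Ho}. The remaining case was settled by Andr\'e with perfectoid methods \cite{An}.

The second notion concerns finite free complexes, that is, bounded complexes of finitely generated free modules. We denote all differentials by $\partial$, and call such a complex minimal if their entries lie in the maximal ideal. If $e$ belongs to some basis of the term $F_i$, the coordinates of $\partial e\in F_{i-1}$ generate a \emph{column ideal} of $\partial_i$. The grade of an ideal $\fc$ is written $\gr\fc$. The following terminology is due to Simon and Strooker \cite{SS}.

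\begin{Definition}\label{stiff}
A local ring is \emph{stiff} if, in every minimal finite free complex
\[
\bF\quad=\quad 0\to F_s\to\cdots\to F_1\to F_0
\]
over it with $\LH_j(\bF)=0$ for $j>0$, each column ideal of $\partial_i$ has grade at least $i$, for $1\le i\le s$.
\end{Definition}

Our aim is a short proof of their main result \cite[Th.~2]{SS}, which is Theorem~\ref{T2} below. One implication comes in a stronger form, and we state it first.

\begin{Theorem}\label{T1}
A local ring $R$ is stiff as soon as \textup{CEC} holds for $R/\fp$ for every prime ideal $\fp$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $p$ be a prime number or $0$. Then \textup{CEC} holds for all local rings of residual characteristic $p$ if and only if all Gorenstein local rings of residual characteristic $p$ are stiff.
\end{Theorem}

Stiffness in equal characteristic goes back to Evans and Griffith \cite{EG} and to Hochster and Huneke; see \cite[\S1]{SS}. Since \cite{An} supplies big Cohen-Macaulay modules in general, both sides of Theorem~\ref{T2} are by now known to be true. We use none of these results.

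The proof in \cite{SS} reduces to first syzygies, takes hulls of finite injective dimension, and quotes from earlier papers a translation of CEC in terms of Auslander's $\delta$-invariant. The closest later work is Dutta's \cite{D2,D3}, where stiffness is called the order ideal conjecture. By way of almost complete intersections and syzygies of canonical modules, he shows that stiffness of regular rings is equivalent to the Monomial Conjecture. The link with CEC is then a further theorem of Hochster \cite{Ho}.

Here we pass directly between the two definitions. For Theorem~\ref{T1} we tensor a resolution with a Koszul complex. For the converse we take homomorphisms out of a Koszul complex: a chain map which violates CEC then gives a basis element which violates stiffness, once its target has been lifted to a Gorenstein ring. The lifting uses our only ingredient from outside the textbooks, a theorem on generic matrices which says that varieties of complexes are Cohen-Macaulay. The proof ends in section~5. Section~6 shows that for $p>0$, and so in mixed characteristic, even this ingredient can be replaced by an elementary lemma.

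Several ideas have antecedents. Section~3 is related to Hochster's deduction of the Improved New Intersection Theorem from CEC \cite{Ho}, and to the use of CEC as a substitute for big Cohen-Macaulay modules in \cite{IMSW}. The depth estimate made there also occurs in \cite[\S3]{SS}. Building a forbidden free complex out of a failure of CEC is the strategy of \cite{D1}, and the complex of flat ideals in section~6 is Hochster's \cite{Ho}. We have not seen Propositions~\ref{lift} and~\ref{back} used in this context before.

\section{Preliminaries}
Standard facts on depth, Koszul complexes and local cohomology are taken from \cite{BH}. The comparison theorem is needed in the following form. Let $\bC$ be any resolution of a module $N$, and $\bP$ a finite free complex, possibly with terms in negative degrees. Then a map $P_0\to C_0$ for which the composite $P_1\to P_0\to C_0\to N$ vanishes extends to a chain map $\bP\to\bC$. One takes zero in negative degrees and lifts step by step in positive ones.

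Put $\bx^t=x_1^t,\dots,x_d^t$. The usual chain maps $\bK(\bx^{t+1},A)\to\bK(\bx^t,A)$ are the identity in degree $0$.

\begin{Lemma}\label{vanish}
Let $\bx$ be a system of parameters in a $d$-dimensional local ring $A$. Let $\bY$ be a bounded cochain complex of finitely generated $A$-modules with $\dim\LH^j(\bY)<d-j$ whenever $\LH^j(\bY)\ne0$. Then each $d$-cocycle of $\Hom_A(\bK(\bx,A),\bY)$ becomes a coboundary in $\Hom_A(\bK(\bx^t,A),\bY)$ for large $t$.
\end{Lemma}

\begin{proof}
The direct limit of these complexes is $\check{\bC}\otimes_A\bY$, where $\check{\bC}$ is the \v{C}ech complex on $\bx$ \cite[\S3.5]{BH}. Its $d$-th cohomology has a finite filtration by subquotients of the modules $\LH_\fm^{d-j}(\LH^j(\bY))$. These are zero, since local cohomology vanishes above the dimension of a module.
\end{proof}

Next we put a failure of CEC in a convenient shape.

\begin{Lemma}\label{fail}
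Suppose \textup{CEC} fails for a local ring of dimension $d$ with residue field $k$. Then $d\ge1$, and there exist a complete local domain $A$ of dimension $d$ with residue field $k$, a system of parameters $\bx$ in $A$, a minimal finite free complex
\[
\bL\quad=\quad 0\to L_{d-1}\to\cdots\to L_0=A,
\]
and a chain map $\phi:\bK(\bx,A)\to\bL$ such that $\phi_0(1)$ is a unit.
\end{Lemma}

\begin{proof}
Over the given ring, take $\bx$, $\bG$ and $\phi$ with $\phi_d=0$. After composing with a comparison map, we may assume that $\bG$ is the minimal resolution of $k$. Then $\phi_0(1)$ is a unit, so $d\ge1$, and $\phi$ lands in the subcomplex $\bG_{<d}$ formed by the terms of degree less than $d$. Now tensor this map with a $d$-dimensional domain which is a quotient of the completion.
\end{proof}

\section{Towards Theorem 1}
We work with one prime ideal at a time.

\begin{Proposition}\label{forth}
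Let $\bF$ be a complex as in Definition~\ref{stiff} over a local ring $R$, let $e$ be a basis element of $F_i$, and let $\fp$ be a prime ideal with $\partial e\in\fp F_{i-1}$. If \textup{CEC} holds for $A=R/\fp$, then $i\le\depth R_\fp$.
\end{Proposition}

\begin{proof}
Put $M=\LH_0(\bF)$, $g=\depth R_\fp$ and $d=\dim A$. For $d=0$ the assertion follows from the Auslander-Buchsbaum formula. So let $d\ge1$, and suppose that $i>g$. Let $\bG$ be the minimal free resolution of the residue field $k$ over $A$, and let
\[
\pi:G_d\to\Omega=\coker(G_{d+1}\to G_d)
\]
be the projection. Let $\bP$ be the complex $A\otimes_R\bF$, renumbered so that $P_j=A\otimes_RF_{i+j}$. The image of $e$, for which we keep the same letter, is a basis element of $P_0$ and a cycle.

We first check that Lemma~\ref{vanish} applies to $\bY=\Hom_A(\bP,\Omega)$. Let $\fq\supset\fp$ be in the support of $\LH^j(\bY)=\Ext_R^{i+j}(M,\Omega)$. Then
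\[
i+j\ \le\ \pd M_\fq\ \le\ \depth R_\fq\ \le\ g+\dim A_\fq\ \le\ g+d-\dim R/\fq .
\]
For the third inequality, recall Ischebeck's lemma \cite[Th.~17.1]{Ma} that $\Ext^a_{R_\fq}(A_\fq,R_\fq)=0$ for $a<\depth R_\fq-\dim A_\fq$, and note that for $a=g$ this module has a nonzero localization at $\fp$. As $i>g$, we get $\dim R/\fq<d-j$, as required.

Now choose a system of parameters $\bx$ in $A$ and write $\bK^t=\bK(\bx^t,A)$. Since $\bP$ is minimal, a linear map $P_0\to k$ with $e\mapsto1$ is a chain map $\bP\to k$. Tensor it with the augmentation $\bK^1\to k$, and lift the result to a chain map $\psi:\bK^1\otimes_A\bP\to\bG$. Then $\pi\psi_d$ is a $d$-cocycle of
\[
\Hom_A(\bK^1\otimes_A\bP,\Omega)\ \simeq\ \Hom_A(\bK^1,\bY).
\]
By Lemma~\ref{vanish}, it pulls back to a coboundary on $\bK^t\otimes_A\bP$ for some $t$. Because $e$ is a cycle, the composite
\[
\phi:\ \bK^t\xrightarrow{\ u\,\mapsto\,u\otimes e\ }\bK^t\otimes_A\bP\longrightarrow\bK^1\otimes_A\bP\xrightarrow{\ \psi\ }\bG
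\]
is a chain map. It induces the natural map $A/(\bx^t)\to k$, and $\pi\phi_d$ is a coboundary. As $K^t_{d-1}$ is free, we can write $\pi\phi_d=\pi h\partial$ with $h:K^t_{d-1}\to G_d$. The differential of $\bG$ kills $\ker\pi$, so
\[
\phi_{d-1}\partial=\partial\phi_d=\partial h\partial .
\]
We may therefore replace $\phi_{d-1}$ by $\phi_{d-1}-\partial h$ and $\phi_d$ by $0$. The result is still a chain map inducing $A/(\bx^t)\to k$, and it contradicts CEC for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\fc$ is a column ideal of $\partial_i$, the proposition gives $\depth R_\fp\ge i$ for every prime $\fp\supset\fc$. The least of these depths is $\gr\fc$ \cite[Prop.~1.2.10]{BH}.
\end{proof}

\section{Free complexes lift to Gorenstein rings}
Lemma~\ref{fail} provides a complex over an arbitrary complete domain, whereas the hypothesis of stiffness concerns Gorenstein rings. To connect them, we make the matrices of the complex generic while keeping their ranks. The relevant fact is the following theorem of De Concini and Strickland \cite[Th.~2.7]{DS}.

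\begin{Theorem}\label{generic}
Let $n_0,\dots,n_s$ and $r_0,\dots,r_{s+1}$ be nonnegative integers with $r_0=r_{s+1}=0$ and $r_j+r_{j+1}\le n_j$ for $0\le j\le s$. For $1\le j\le s$ let $U_j$ be an $n_{j-1}\times n_j$ matrix of indeterminates over a Cohen-Macaulay ring $Q$. Let $B$ be the quotient of $Q[U_1,\dots,U_s]$ by the entries of all products $U_jU_{j+1}$ and the minors of size $r_j+1$ of each $U_j$. Then $B$ is Cohen-Macaulay.
\end{Theorem}

In characteristic $0$ these varieties were first treated by Kempf \cite{Ke}. The paper \cite{DS} should be read together with Tchernev's \cite{Tc}, where a faulty Hodge algebra structure is replaced by Gr\"obner bases. See \cite{MS} for an approach through Schubert varieties, and \cite[\S4]{HJPS} for the history.

\begin{Proposition}\label{lift}
Let $\bL=0\to L_s\to\cdots\to L_0$ be a minimal finite free complex over a complete local domain $A$. Then there are a Gorenstein local ring $R$ mapping onto $A$ and a minimal finite free complex $\widetilde\bL$ over $R$ with $A\otimes_R\widetilde\bL\simeq\bL$.
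\end{Proposition}

\begin{proof}
By Cohen's theorem, a regular local ring $Q$ maps onto $A$. Let $n_j$ be the rank of $L_j$, and $r_j$ the rank of $\partial_j$ over the fraction field of $A$. Then $r_j+r_{j+1}\le n_j$, so we can form the ring $B$ of Theorem~\ref{generic}. Sending $U_j$ to the matrix of $\partial_j$ defines a surjection $B\to A$. Let $S$ be the localization of $B$ at the preimage of $\fm$. It is a Cohen-Macaulay quotient of a regular local ring, so it has a canonical module $\omega$, and the trivial extension $R=S\ltimes\omega$ is a Gorenstein local ring \cite{Re}, \cite[Th.~3.3.6 and its proof]{BH}. This $S$-algebra maps onto $S$, hence onto $A$, and the matrices $U_j$ define $\widetilde\bL$ over it. Their entries are nonunits because their images in $A$ are.
\end{proof}

\section{Towards Theorem 2}
A chain map is a cycle in a complex of homomorphisms, and stiffness restricts which basis elements can become cycles modulo an ideal. This gives

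\begin{Proposition}\label{back}
Let $R$ be a stiff Cohen-Macaulay local ring, and $A=R/\fa$ a quotient of dimension $d\ge1$, with maximal ideal $\fm$ and system of parameters $\bx$. Let $\bL=0\to L_{d-1}\to\cdots\to L_0$ be a minimal finite free complex over $R$. Then every chain map $\phi:\bK(\bx,A)\to A\otimes_R\bL$ has $\phi_0(1)\in\fm(A\otimes_RL_0)$.
\end{Proposition}

\begin{proof}
Put $n=\dim R$ and $c=n-d$. By taking powers, choose a system of parameters $\by=y_1,\dots,y_n$ of $R$ whose image lies in $(\bx)$. A matrix which expresses this image in terms of $\bx$ induces, through its exterior powers, a chain map $\bK(\by,A)\to\bK(\bx,A)$ which is the identity in degree $0$. Let $\phi'$ be its composite with $\phi$.

Consider the minimal finite free complex
\[
\bX=\Hom_R(\bK(\by,R),\bL),\qquad X_j=\bigoplus_a\Hom_R(K_a(\by,R),L_{a+j}).
\]
Since $\by$ is a regular sequence, the dual of $\bK(\by,R)$ is a free resolution of $R/(\by)$, placed in degrees $-n,\dots,0$. Hence $\LH_j(\bX)\simeq\LH_{j+n}(\bL/\by\bL)$, and this is zero for $j\ge-c$ because $\bL$ has no terms in degrees $\ge d$. Thus, after renumbering,
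\[
0\to X_{d-1}\to\cdots\to X_0\to\cdots\to X_{-c-1}
\]
is a complex as in Definition~\ref{stiff}, with $X_0$ in position $c+1$.

The map $\phi'$ is a cycle of degree $0$ in $A\otimes_R\bX=\Hom_A(\bK(\by,A),A\otimes_R\bL)$. Lift it to $e\in X_0$; then $\partial e\in\fa X_{-1}$. If $\phi_0(1)\notin\fm(A\otimes_RL_0)$, one of the coordinates of $e$ is a unit, so $e$ is a basis element. By stiffness, its column ideal $\fc\subset\fa$ then satisfies
\[
c+1\ \le\ \gr\fc\ \le\ \htt\fa\ \le\ n-d\ =\ c,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If CEC holds in residual characteristic $p$, then by Theorem~\ref{T1} all local rings of this residual characteristic are stiff, Gorenstein or not.

If it fails, take $A$, $\bL$ and $\phi$ from Lemma~\ref{fail}, and lift $\bL$ to a Gorenstein local ring $R$ by Proposition~\ref{lift}. This ring has the same residue field as $A$. Since $\phi_0(1)$ is a unit, Proposition~\ref{back} shows that $R$ is not stiff.
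\end{proof}

\section{More about lifting}
In positive residual characteristic, section~4 can be bypassed. A Koszul complex lifts along any surjection of rings, so it is enough to map $\bL$ to one. This is possible after a finite extension, by the construction with which Hochster passes from the Direct Summand Conjecture to CEC \cite{Ho}.

\begin{Lemma}\label{roots}
Let $(A,\fm)$ be a complete local domain of residual characteristic $p>0$, not a field, and let $\bL=0\to L_s\to\cdots\to L_0=A$ be a minimal finite free complex. Then there are a complete local domain $A'\supset A$, finite over $A$, a sequence $\bz$ in its maximal ideal, and a chain map $A'\otimes_A\bL\to\bK(\bz,A')$ which is the identity in degree $0$.
\end{Lemma}

\begin{proof}
Let $T$ be the integral closure of $A$ in an algebraic closure of its fraction field. Choose nonzero generators $a_1,\dots,a_n$ of $\fm$, with $a_1=p$ if $p\neq0$ in $A$. Choose compatible roots $a_j^{1/q}\in T$, where $q$ runs through the powers of $p$, and put
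\[
J_j=\bigcup_q a_j^{1/q}T,\qquad I_j=J_1+\cdots+J_j .
\]
Each $J_j$ is flat, as an increasing union of free modules, and it is a radical ideal because $T$ is integrally closed. So $T/J_1$ is a reduced ring of characteristic $p$ in which every element is a $p$-th power. Its Frobenius map is therefore an automorphism. It carries $I_j/J_1$ onto itself, whence $I_j$ is radical too.

An element of $I_j\cap J_{j+1}$ has a square root in this radical ideal, so $I_j\cap J_{j+1}=I_jJ_{j+1}$. In other words, $(T/I_j)\otimes_TJ_{j+1}\to T/I_j$ is injective, with cokernel $T/I_{j+1}$. By flatness and induction,
\[
\bC=(J_1\to T)\otimes_T\cdots\otimes_T(J_n\to T)
\]
is a resolution of $T/I_n$. As $\partial L_1\subset\fm\subset I_n$, the inclusion $A\subset T$ extends to a chain map $\bL\to\bC$.

Finally, $\bC$ is the directed union of the complexes
\[
(a_1^{1/q}A'\to A')\otimes_{A'}\cdots\otimes_{A'}(a_n^{1/q}A'\to A')\ \simeq\ \bK(a_1^{1/q},\dots,a_n^{1/q},A'),
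\]
where $q$ varies and $A'\subset T$ runs through the finite extensions of $A$ which contain these roots. Such rings $A'$ are complete local domains. Being finitely generated, $\bL$ lands in one of these complexes.
\end{proof}

For $p>0$ this reproves the `if' part of Theorem~\ref{T2} from textbook facts alone. It even gives the following sharper form, which is otherwise obtained by combining \cite{D2} with \cite{Ho}.

\begin{Theorem}
Let $p>0$. If all complete regular local rings of residual characteristic $p$ are stiff, then \textup{CEC} holds for all local rings of residual characteristic $p$.
\end{Theorem}

\begin{proof}
Otherwise, take $A$, $\bx$, $\bL$ and $\phi$ from Lemma~\ref{fail}, and $A'$, $\bz$ from Lemma~\ref{roots}. Then $\bx$ is a system of parameters in $A'$, and composition gives a chain map $\bK(\bx,A')\to\bK(\bz,A')_{<d}$ which sends $1$ to a unit. Write $A'$ as a quotient of a complete regular local ring $R$ and lift $\bz$ to a sequence $\tilde\bz$ in $R$. Proposition~\ref{back}, applied to $\bK(\tilde\bz,R)_{<d}$, shows that $R$ is not stiff.
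\end{proof}

\begin{Question}
Does Lemma~\ref{roots} remain true in residual characteristic $0$? The characteristic served only to show that the sums $I_j$ are radical. An elementary proof in that case would remove varieties of complexes from the argument altogether.
\end{Question}

\end{document}
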